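\documentclass[11pt,a4paper]{amsart}
\usepackage[top=3.5cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of almost sure scattering]{A short proof of almost sure scattering at mass regularity for radial Schrödinger equations}
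\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Latocca proved that the equation $i\partial_su+\Delta u=|u|^{p-1}u$ on $\R^d$, with $2\le d\le 10$ and $1+\frac2d<p\le 1+\frac4d$, scatters almost surely for a Gaussian measure on radial data lying just below $L^2$. We give a short proof which uses no local Cauchy theory, no globalisation argument and no fractional chain rule. It rests on one application of Jensen's inequality to the Galerkin flow and on a weighted $L^2$ smoothing estimate. The same proof covers every $d\ge2$ and improves the tail bound on the scattering constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the large time behaviour of the defocusing equation
\begin{equation}\label{NLS}\tag{NLS}
\left\{
\begin{array}{l}
i\partial_su+\Delta u=|u|^{p-1}u\,,\qquad (s,y)\in\R\times\R^d\,,\\
u(0)=u_0\,,
\end{array}
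\right.
\end{equation}
in dimension $d\ge 2$. The flow formally conserves the mass $\|u(s)\|_{L^2}^2$. The scaling $u\mapsto\lambda^{2/(p-1)}u(\lambda^2s,\lambda y)$ leaves the mass unchanged exactly when $p=1+\frac4d$. A solution is said to scatter if it approaches a free solution as $s\to\pm\infty$. We ask whether this happens for random data whose regularity and decay are essentially those of $L^2$.

\subsection{Earlier results on scattering}

Scattering fails for $p\le1+\frac2d$, see Barab~\cite{Barab}. For $1+\frac2d<p<1+\frac4d$, Tsutsumi and Yajima~\cite{TY} proved scattering in $L^2$ when $u_0\in H^1$ and $|x|u_0\in L^2$. For $p=1+\frac4d$, Dodson~\cite{Dod3,Dod2} proved it for all $u_0\in L^2$.

Gaussian data built on the harmonic oscillator were studied by Burq, Thomann and Tzvetkov~\cite{BTT13}, who obtained almost sure scattering for $d=1$ and $p\ge5$. Deng~\cite{Deng} treated radial data for $d=2$ and $p\ge3$. Burq and Thomann~\cite{BT} reached the whole range $p>3$ in dimension one, by quantifying the way the flow moves the measure. Latocca~\cite{Lat} extended their method to radial data in dimensions $2\le d\le 10$. These last two papers are the closest to the present one. Shen and Wu~\cite{SW} later proved almost sure scattering without symmetry for a different randomisation. Their data belong to $L^2$, which is a null set for the measure considered here.

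The proof in~\cite{Lat} constructs local solutions in Strichartz spaces, compares them with Galerkin approximations, globalises them by Bourgain's argument~\cite{Bou}, and transfers the measure estimates to the limiting flow. It then bounds the $L^{p+1}$ norm at all times, with separate arguments for several ranges of $(p,d)$. We shall see that these steps can be avoided if every norm is estimated only on average in time.

\subsection{Notation}

Throughout, $d\ge2$ and $p\in\left(1+\frac2d,1+\frac4d\right]$. In particular $p\le3$. We set
\[
F(u)\coloneqq|u|^{p-1}u\,,\qquad \alpha\coloneqq2-\frac d2(p-1)\in[0,1)\,,\qquad I\coloneqq\left[0,\frac\pi4\right),\qquad \ell(t)\coloneqq\cos(2t)\,.
\]
The function $\ell$ decreases from $1$ to $0$ on $I$. We write $\langle s\rangle=(1+s^2)^{1/2}$ and $\langle\phi,\psi\rangle=\int\phi\bar\psi$.

Let $H=-\Delta+|x|^2$, and let $\cH^\sigma$ be the space with norm $\|H^{\sigma/2}\phi\|_{L^2}$. The usual Sobolev spaces are denoted by $H^\sigma$. We fix a real orthonormal basis $(e_n)_{n\ge0}$ of $L^2_{\mathrm{rad}}(\R^d)$ such that
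\[
He_n=\lambda_n^2e_n\,,\qquad\lambda_n^2=4n+d\,.
\]
The orthogonal projector onto $E_N\coloneqq\operatorname{span}_{\mathbb C}(e_0,\dots,e_N)$ is $\Pi_N$.

The measure $\mu_0$ is the law of the series $\sum_{n\ge0}\lambda_n^{-1}g_ne_n$, where the real and imaginary parts of the $g_n$ are independent standard Gaussian variables. It is carried by $X\coloneqq\bigcap_{\varepsilon>0}\cH^{-\varepsilon}_{\mathrm{rad}}$ and gives no mass to $L^2$. We denote by $\E$ the integral in $u_0$ with respect to $\mu_0$.

Constants implied by $\lesssim$ may depend on $d$, $p$ and on exponents that have been fixed. They never depend on $N$, on $u_0$, on time, or on the order $k$ of a moment.

\subsection{Main result}

By a \emph{global solution} to~\eqref{NLS} we mean a function $u$ which belongs to $L^{p+1}(J\times\R^d)$ for every bounded interval $J$ and satisfies
\begin{equation}\label{eq:duhamel}
u(s)=e^{is\Delta}u_0-i\int_0^se^{i(s-s')\Delta}F(u(s'))\dd s'\,.
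\end{equation}
The integral converges in $H^{-1}$ by the Sobolev embedding. Let
\[
\sigma(p,d)\coloneqq\min\left\{\frac12\,,\ 2-\frac{d-2}{2}(p-1)\right\}>0\,.
\]

\begin{theorem}[Almost sure scattering]\label{thm:main}
Let $d\ge2$ and $p\in\left(1+\frac2d,1+\frac4d\right]$.
\begin{enumerate}[label=(\textit{\roman*})]
\item For $\mu_0$-almost every $u_0$, \eqref{NLS} has a unique global solution $u$. Both $u$ and $e^{is\Delta}u_0$ belong to $L^{p+1}(\R\times\R^d)$, and for every $\sigma\in(0,\sigma(p,d))$,
\[
u(s)-e^{is\Delta}u_0\in\mathcal C(\R,\cH^\sigma)\subset\mathcal C(\R,H^\sigma)\,.
\]
\item Let $\gamma\in[1,2)$. There are $\sigma\in(0,\sigma(p,d))$ and $\kappa>0$, depending only on $p,d,\gamma$, with the following property. For $\mu_0$-almost every $u_0$ there exist $u_\pm\in\cH^\sigma$ such that, for $\pm s\ge0$,
\begin{align}
\|u(s)-e^{is\Delta}(u_0+u_\pm)\|_{\cH^\sigma}&\lesssim C(u_0)\langle s\rangle^{-\kappa}\,,\label{eq:scat1}\\
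\|e^{-is\Delta}u(s)-(u_0+u_\pm)\|_{\cH^\sigma}&\lesssim C(u_0)\langle s\rangle^{-\kappa}\,,\label{eq:scat2}
\end{align}
where $\mu_0\big(C(u_0)>\lambda\big)\le e^{-\lambda^\gamma}$ for all $\lambda\ge1$.
\end{enumerate}
\end{theorem}

\begin{remark}
The case $d\le10$, $\gamma=1$ is \cite[Theorem~1.3]{Lat}. The endpoint $p=1+\frac4d$ is part of that statement, but for its proof~\cite{Lat} refers to the method of~\cite{Deng}. Here it needs no separate treatment. We have not found the cases $d\ge11$ or $\gamma>1$ in the literature.
\end{remark}

\begin{remark}
Uniqueness in~\cite{Lat} is uniqueness of the nonlinear part in a Strichartz space, see Proposition~3.1 there. Our class contains that one, because the admissible pair $(q,p+1)$ has $q\ge p+1$. No radial symmetry is required of the competing solution. If $H^\sigma\subset L^{p+1}$, uniqueness holds in all of $e^{is\Delta}u_0+\mathcal C(\R,H^\sigma)$. For smaller $\sigma$ we keep an integrability condition, as~\cite{Lat} does. Without one, $F(u)$ need not even be locally integrable (take $d=2$, $p=3$ and $\sigma<\frac13$).
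\end{remark}

\subsection{Strategy of the proof and organisation of the paper}

As in~\cite{BTT13,BT,Lat}, the lens transform turns~\eqref{NLS} for $s\ge0$ into
\begin{equation}\label{HNLS}\tag{HNLS}
i\partial_tv-Hv=\ell(t)^{-\alpha}F(v)\,,\qquad v(0)=u_0\,,\qquad t\in I\,.
\end{equation}
Scattering then means that $e^{itH}v(t)$ converges as $t\to\frac\pi4$. All the estimates are proved for the Galerkin approximations of~\eqref{HNLS}, where every computation is legitimate.

\subsubsection{Averaging in time}
The increment of the potential energy is a convex combination of quantities whose exponentials have mean one, by Liouville's theorem. Jensen's inequality therefore bounds the solution at each fixed time (Proposition~\ref{prop:jensen}). This is an integrated variant of the quasi-invariance inequality of Burq and Thomann~\cite{BT}, and it uses Liouville's theorem in the manner of Jarzynski's equality~\cite{Jar}. Integrating in time gives a single random variable $Q_N$ which controls everything else. Obtaining space-time bounds for Galerkin approximations by Fubini's theorem is a familiar device for invariant measures, see~\cite{BB,BTT18}.

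\subsubsection{Regularity}
A smoothing estimate of Kato--Yajima type~\cite{KY} gains $\sigma$ derivatives on the Duhamel integral as soon as $|x|^{1-\sigma}F(v)\in L^2_{t,x}$. No derivative falls on $F(v)$, so only the pointwise size of the Gaussian field matters. The range obtained in this way is exactly $\sigma<\sigma(p,d)$.

\subsubsection{Scattering}
The resulting $\cH^\sigma$ bound grows polynomially as $t\to\frac\pi4$. On the other hand, near $\frac\pi4$ the mass above a given frequency varies little, uniformly in that frequency. This follows from the pairing of $L^{p+1}$ with its dual, as in the argument of Tsutsumi and Yajima~\cite{TY}. The two facts together give a uniform bound in some $\cH^\varepsilon$. We then interpolate with convergence in $\cH^{-1}$, as is done in~\cite{Lat}. Conservation of mass gives the tail bound.

\subsubsection{Organisation of the paper}
Section~\ref{sec:linear} contains the linear estimates and the uniqueness statement. Section~\ref{sec:measure} contains the averaging argument, and Section~\ref{sec:scattering} completes the proof. A computation with Laguerre polynomials and the lens transform are given in Appendices~\ref{app:laguerre} and~\ref{app:lens}. No result of~\cite{BT} or~\cite{Lat} is used.

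\section{The harmonic oscillator and the Gaussian measure}\label{sec:linear}

\subsection{Radial eigenfunctions}

We need two facts about the $e_n$. The first concerns the diagonal of the Green function, which replaces $L^q$ bounds on individual eigenfunctions, as in~\cite{DRTW}. Its proof is Strauss's radial inequality~\cite{Str}.

\begin{lemma}\label{lem:eigen}
Let $G(x)\coloneqq\sum_{n\ge0}\lambda_n^{-2}e_n(x)^2$.
\begin{enumerate}[label=(\textit{\roman*})]
\item If $d-2<\beta\le d$, then $G(x)\lesssim|x|^{-\beta}$ for all $x\neq0$.
\item If $0<\sigma<\frac12$, then $\||x|^{\sigma-1}e_n\|_{L^2}\lesssim\lambda_n^{-\sigma}$ for all $n\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\textit{i}) Let $\phi\in E_N$. Since $\beta>0$,
\[
|x|^\beta|\phi(x)|^2\le2\int_{|x|}^\infty r^\beta|\phi|\,|\partial_r\phi|\dd r\lesssim\big\||\cdot|^{\beta-d+1}\phi\big\|_{L^2}\|\nabla\phi\|_{L^2}\lesssim\|\phi\|_{\cH^1}^2\,.
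\]
The last step uses $-1<\beta-d+1\le1$, Hardy's inequality, and $\|\phi\|_{\cH^1}^2=\|\nabla\phi\|_{L^2}^2+\||x|\phi\|_{L^2}^2$. Now fix $x$ and take $\phi=\sum_{n\le N}\lambda_n^{-2}e_n(x)e_n$. Both $\phi(x)$ and $\|\phi\|_{\cH^1}^2$ equal $\sum_{n\le N}\lambda_n^{-2}e_n(x)^2$, so this sum is $\lesssim|x|^{-\beta}$.

(\textit{ii}) See Appendix~\ref{app:laguerre}.
\end{proof}

\subsection{Probabilistic estimates}

For $\sigma\in(0,\sigma(p,d))$ we introduce the norm
\[
\|\phi\|_{Z^\sigma}\coloneqq\big\||x|^{\frac{1-\sigma}p}\phi\big\|_{L^{2p}}\,,\qquad\text{so that}\qquad\big\||x|^{1-\sigma}F(\phi)\big\|_{L^2}=\|\phi\|_{Z^\sigma}^p\,.
\]

\begin{lemma}\label{lem:gauss}
Let $Z$ be $L^{p+1}$, or $Z^\sigma$ with $0<\sigma<\sigma(p,d)$, or $\cH^{-\varepsilon}$ with $\varepsilon>0$. For all $N$, $t$ and $k\ge1$,
\[
\big\|\,\|e^{-itH}\Pi_Nu_0\|_Z\big\|_{L^k(\mu_0)}\lesssim\sqrt k\,.
\]
Consequently there is $c>0$ such that $\E\exp\big(c\|\Pi_Nu_0\|_Z^2\big)\le2$ for all $N$.
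\end{lemma}

\begin{proof}
The law of the $g_n$ is invariant under rotations, so we may take $t=0$. The variable $\Pi_Nu_0(x)$ is a centred complex Gaussian of variance at most $2G(x)$. For $k\ge m\ge1$ and $a\ge0$, Minkowski's inequality gives
\[
\big\|\,\||x|^a\Pi_Nu_0\|_{L^m}\big\|_{L^k(\mu_0)}\lesssim\sqrt k\,\big\||x|^aG^{1/2}\big\|_{L^m}\,,
\]
and smaller $k$ follow by Hölder's inequality. We apply Lemma~\ref{lem:eigen}~(\textit{i}) with $\beta$ close to $d-2$ on the unit ball and with $\beta=d$ outside. The right-hand side is then finite provided
\[
\frac d2-1<a+\frac dm<\frac d2\,.
\]
For $(a,m)=(0,p+1)$ this holds because $2<p+1\le2+\frac4d$. For $(a,m)=\big(\frac{1-\sigma}p,2p\big)$ the two inequalities read
\[
\sigma<2-\frac{d-2}2(p-1)\qquad\text{and}\qquad1-\sigma<\frac d2(p-1)\,,
\]
and they hold because $\sigma<\sigma(p,d)$ and $p>1+\frac2d$.

For $Z=\cH^{-\varepsilon}$, the triangle inequality bounds the $L^k$ norm of $\sum_n\lambda_n^{-2-2\varepsilon}|g_n|^2$ by a multiple of $k$. This also covers $u_0$ itself in place of $\Pi_Nu_0$. The last assertion follows by expanding the exponential.
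\end{proof}

\subsection{Deterministic estimates}

We record three standard facts.
\begin{itemize}
\item Since $\cH^1\subset H^1\subset L^{p+1}$, duality gives
\begin{equation}\label{eq:sobolev}
\|F(\phi)\|_{\cH^{-1}}\lesssim\|F(\phi)\|_{L^{(p+1)/p}}=\|\phi\|_{L^{p+1}}^p\,.
\end{equation}
\item For $\tau>0$, the kernel of $e^{-\tau H}$ lies between $0$ and that of $e^{\tau\Delta}$. Hence
\begin{equation}\label{eq:heat}
\|e^{-\tau H}\phi\|_{L^{p+1}}\le\|\phi\|_{L^{p+1}}\,.
\end{equation}
\item For $0\le\sigma\le1$ we have $\cH^\sigma\subset H^\sigma$, the group $e^{is\Delta}$ is strongly continuous on $\cH^\sigma$, and
\begin{equation}\label{eq:free}
\|e^{is\Delta}\phi\|_{\cH^\sigma}\lesssim\langle s\rangle^\sigma\|\phi\|_{\cH^\sigma}\,.
\end{equation}
For $\sigma=1$ this comes from $xe^{is\Delta}=e^{is\Delta}(x-2is\nabla)$. The other cases follow by interpolation with $L^2$.
\end{itemize}

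Deriving smoothing estimates for $H$ from orthogonality in time, as we do next, is classical: see~\cite{BR,Chen,Tho}. Optimal constants in such estimates are studied in~\cite{Suz}.

\begin{lemma}[Smoothing]\label{lem:smoothing}
Let $0<\sigma<\frac12$ and let $J\subset I$ be an interval. If $\phi(x)$ and $g(t,x)$ are radial in $x$, then
\begin{align}
\big\||x|^{\sigma-1}e^{-itH}\phi\big\|_{L^2(I\times\R^d)}&\lesssim\|\phi\|_{\cH^{-\sigma}}\,,\label{eq:smooth}\\
\Big\|\int_Je^{itH}g(t)\dd t\Big\|_{\cH^\sigma}&\lesssim\big\||x|^{1-\sigma}g\big\|_{L^2(J\times\R^d)}\,.\label{eq:smoothdual}
\end{align}
\end{lemma}

\begin{proof}
The functions $e^{-it(4n+d)}$ are orthogonal on $\left(-\frac\pi4,\frac\pi4\right)$. Thus, for $\phi\in E_N$,
\[
\int_{-\pi/4}^{\pi/4}\big\||x|^{\sigma-1}e^{-itH}\phi\big\|_{L^2}^2\dd t=\frac\pi2\sum_n|\langle\phi,e_n\rangle|^2\big\||x|^{\sigma-1}e_n\big\|_{L^2}^2\lesssim\|\phi\|_{\cH^{-\sigma}}^2
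\]
by Lemma~\ref{lem:eigen}~(\textit{ii}). This gives~\eqref{eq:smooth} by density and~\eqref{eq:smoothdual} by duality.
\end{proof}

The uniqueness argument is the usual one, compare~\cite[Chapter~4]{Caz}.

\begin{lemma}[Uniqueness]\label{lem:unique}
Two global solutions to~\eqref{NLS} with the same initial data coincide.
\end{lemma}

\begin{proof}
Suppose that $u=\tilde u$ on $[0,s_0]$ for some $s_0\ge0$, and let $J=[s_0,s_0+h]$ with $h\le1$. Since $d(p-1)\le4$, the dispersive estimate gives, for $0<s\le1$,
\[
\|e^{is\Delta}\|_{L^{(p+1)/p}\to L^{p+1}}\lesssim s^{-\frac{d(p-1)}{2(p+1)}}\le s^{-\frac2{p+1}}\,.
\]
By the Hardy--Littlewood--Sobolev inequality, convolution with $|s|^{-2/(p+1)}$ maps $L^{(p+1)/p}(\R)$ to $L^{p+1}(\R)$. Hence~\eqref{eq:duhamel} implies, with all norms taken on $J\times\R^d$,
\[
\|u-\tilde u\|_{L^{p+1}}\lesssim\|F(u)-F(\tilde u)\|_{L^{(p+1)/p}}\lesssim\big(\|u\|_{L^{p+1}}^{p-1}+\|\tilde u\|_{L^{p+1}}^{p-1}\big)\|u-\tilde u\|_{L^{p+1}}\,.
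\]
The bracket tends to $0$ with $h$, so $u=\tilde u$ on $J$ for small $h$. There is therefore no largest such $s_0$, and $u=\tilde u$ for all $s\ge0$. Negative times are treated in the same way.
\end{proof}

\section{The truncated flow and the evolution of the measure}\label{sec:measure}

\subsection{An exponential inequality}

Let $v_N$ solve the ordinary differential equation in $E_N$
\begin{equation}\label{HNLSN}\tag{HNLS${}_N$}
i\partial_tv_N=Hv_N+\ell(t)^{-\alpha}\Pi_NF(v_N)\,,\qquad v_N(0)=\Pi_Nu_0\,.
\end{equation}
The functions
\[
K(\phi)\coloneqq\frac12\|\phi\|_{\cH^1}^2\,,\qquad V(\phi)\coloneqq\frac1{p+1}\|\phi\|_{L^{p+1}}^{p+1}
\]
are $\mathcal C^2$ on $E_N$. The right-hand side of~\eqref{HNLSN} is the gradient of $K+\ell^{-\alpha}V$ for the scalar product $\operatorname{Re}\langle\cdot,\cdot\rangle$, so the equation is Hamiltonian. It conserves $\|v_N\|_{L^2}$. Its flow is therefore a diffeomorphism of $E_N$ for every $t\in I$, and it preserves the Lebesgue measure by Liouville's theorem. Taking the scalar product of the equation with $\partial_tv_N$ gives
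\begin{equation}\label{eq:energy}
\frac{\mathrm d}{\mathrm dt}V(v_N)=-\ell^\alpha\,\frac{\mathrm d}{\mathrm dt}K(v_N)\,.
\end{equation}
Finally, the law of $v_N(0)$ under $\mu_0$ is a constant multiple of $e^{-K(\phi)}\dd\phi$.

\begin{proposition}\label{prop:jensen}
For every measurable $\Psi:E_N\to[0,\infty)$ and every $t\in I$,
\[
\E\exp\Big(V(v_N(t))-V(v_N(0))+\ell(t)^\alpha\,\Psi(v_N(t))\Big)\le\E\exp\Psi(v_N(0))\,.
\]
\end{proposition}

\begin{proof}
Write $v=v_N$, $m=\ell^\alpha$ and $h(t)=K(v(t))-K(v(0))$. The change of variables $v(0)\mapsto v(t)$ preserves the Lebesgue measure, so
\begin{equation}\label{eq:liouville}
\E\,e^{\Psi(v(t))-h(t)}=\E\,e^{\Psi(v(0))}\,,\qquad\text{and likewise}\qquad\E\,e^{-h(t)}=1\,.
\end{equation}
We integrate~\eqref{eq:energy} by parts. Since $h(0)=0$ and $m'\le0$, we obtain
\[
V(v(t))-V(v(0))+m(t)\Psi(v(t))=m(t)\big(\Psi(v(t))-h(t)\big)+\int_0^t|m'(t')|\big(-h(t')\big)\dd t'\,.
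\]
The right-hand side is a convex combination, because $m(t)+\int_0^t|m'|=m(0)=1$. By Jensen's inequality its exponential is at most
\[
m(t)\,e^{\Psi(v(t))-h(t)}+\int_0^t|m'(t')|\,e^{-h(t')}\dd t'\,.
\]
By~\eqref{eq:liouville}, the mean of this quantity is $m(t)\,\E e^{\Psi(v(0))}+1-m(t)\le\E e^{\Psi(v(0))}$.
\end{proof}

\subsection{Space-time bounds}

From here to the end of Section~\ref{sec:limit} we fix $\sigma\in(0,\sigma(p,d))$. Let $\delta\coloneqq\frac{1-\alpha}2\in\left(0,\frac12\right]$ and $z_N(t)\coloneqq e^{-itH}\Pi_Nu_0$. Define
\begin{gather*}
Y_N(t)\coloneqq1+\|v_N(t)\|_{L^{p+1}}^{p+1}+\|z_N(t)\|_{L^{p+1}}^{p+1}+\ell(t)^\alpha\|v_N(t)\|_{Z^\sigma}^2\,,\\
Q_N\coloneqq\int_I\ell(t)^{-\alpha-\delta}\,Y_N(t)^p\dd t\,,\qquad Q\coloneqq\liminf_{N\to\infty}Q_N\,.
\end{gather*}
These are measurable functions of $u_0$, and $Q_N\ge\frac\pi4$.

\begin{corollary}\label{cor:Q}
For all $k\ge1$ we have $\|Q\|_{L^k(\mu_0)}\lesssim k^6$. In particular $Q<\infty$ almost surely.
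\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:jensen} with $\Psi=c\|\cdot\|_{Z^\sigma}^2$, where $c$ is given by Lemma~\ref{lem:gauss}. This yields
\[
V(v_N(t))+c\,\ell(t)^\alpha\|v_N(t)\|_{Z^\sigma}^2=V(\Pi_Nu_0)+\xi\,,\qquad\text{with }\E e^\xi\le2\,.
\]
The positive part of $\xi$ has $L^k$ norm $\lesssim k$. By Lemma~\ref{lem:gauss}, $V(\Pi_Nu_0)$ and $V(z_N(t))$ have $L^k$ norms $\lesssim k^{(p+1)/2}\le k^2$. Hence $\|Y_N(t)\|_{L^k(\mu_0)}\lesssim k^2$. Since $\alpha+\delta<1$, Minkowski's inequality gives
\[
\|Q_N\|_{L^k(\mu_0)}\le\int_I\ell^{-\alpha-\delta}\|Y_N\|_{L^{pk}(\mu_0)}^p\dd t\lesssim k^{2p}\le k^6\,.
\]
We conclude by Fatou's lemma.
\end{proof}

\section{Scattering}\label{sec:scattering}

\subsection{Uniform estimates for the truncated equation}

The arguments of this subsection and the next are deterministic, and $u_0\in X$ is fixed. The nonlinear part of the solution is described by
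\begin{equation}\label{eq:fN}
f_N(t)\coloneqq e^{itH}\big(v_N(t)-z_N(t)\big)=-i\,\Pi_N\int_0^t\ell(t')^{-\alpha}e^{it'H}F(v_N(t'))\dd t'\,.
\end{equation}
The definition of $Q_N$ has two consequences. For $t\in I$,
\begin{align}
\int_t^{\pi/4}\ell^{-\alpha}Y_N\dd t'&\le\ell(t)^\delta Q_N\,,\label{eq:late}\\
\int_0^t\big\|\ell^{-\alpha}|x|^{1-\sigma}F(v_N)\big\|_{L^2}^2\dd t'\le\int_0^t\ell^{-(p+2)\alpha}Y_N^p\dd t'&\le\ell(t)^{-4}Q_N\,.\label{eq:early}
\end{align}
Here we used that $Y_N\ge1$, that $\ell$ is decreasing, and that $(p+1)\alpha\le4$.

\begin{proposition}\label{prop:cauchy}
There is $\rho\in(0,\sigma)$, depending only on $p,d,\sigma$, such that for $0\le t_1\le t_2<\frac\pi4$,
\[
\|f_N(t_2)-f_N(t_1)\|_{\cH^\rho}\lesssim Q_N\,\ell(t_1)^{2\rho}\,.
\]
\end{proposition}

\begin{proof}
\textit{Step 1. Two bounds on the Duhamel integral.} By~\eqref{eq:sobolev} and~\eqref{eq:late},
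\begin{equation}\label{eq:weak}
\|f_N(t_2)-f_N(t_1)\|_{\cH^{-1}}\lesssim\int_{t_1}^{t_2}\ell^{-\alpha}\|v_N\|_{L^{p+1}}^p\dd t\le\ell(t_1)^\delta Q_N\,.
\end{equation}
By~\eqref{eq:smoothdual} and~\eqref{eq:early},
\begin{equation}\label{eq:strong}
\|f_N(t)\|_{\cH^\sigma}^2\lesssim\ell(t)^{-4}Q_N\,.
\end{equation}

\textit{Step 2. A bound uniform in time.} For $0<\tau\le1$ set
\[
M_\tau(t)\coloneqq\big\langle(1-e^{-\tau H})f_N(t),f_N(t)\big\rangle=\sum_n\big(1-e^{-\tau\lambda_n^2}\big)|\langle f_N(t),e_n\rangle|^2\,.
\]
This measures the mass of $f_N$ at eigenvalues above $\tau^{-1}$. Define $t_\tau\in I$ by $\ell(t_\tau)=\tau^{\sigma/5}$. For $t\le t_\tau$, the inequality $1-e^{-r}\le r^\sigma$ and~\eqref{eq:strong} give
\[
M_\tau(t)\le\tau^\sigma\|f_N(t)\|_{\cH^\sigma}^2\lesssim\tau^{\sigma/5}Q_N\,.
\]
For later times we differentiate. Since $v_N-z_N\in E_N$, the projector in~\eqref{eq:fN} disappears, and
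\[
M_\tau'=2\ell^{-\alpha}\operatorname{Im}\big\langle F(v_N),(1-e^{-\tau H})(v_N-z_N)\big\rangle\,.
\]
By Hölder's inequality and~\eqref{eq:heat},
\[
|M_\tau'|\le4\ell^{-\alpha}\|v_N\|_{L^{p+1}}^p\|v_N-z_N\|_{L^{p+1}}\lesssim\ell^{-\alpha}Y_N\,.
\]
Thus~\eqref{eq:late} yields $|M_\tau(t)-M_\tau(t_\tau)|\lesssim\tau^{\sigma\delta/5}Q_N$ for $t\ge t_\tau$. Altogether,
\[
M_\tau(t)\lesssim\tau^{\sigma\delta/5}Q_N\qquad\text{for all }t\in I\,.
\]
Let $\varepsilon\coloneqq\sigma\delta/6$. For $\lambda\ge1$ we have $\int_0^1(1-e^{-\tau\lambda^2})\tau^{-1-\varepsilon}\dd\tau\gtrsim\lambda^{2\varepsilon}$, by scaling. Therefore
\begin{equation}\label{eq:uniform}
\|f_N(t)\|_{\cH^\varepsilon}^2\lesssim\int_0^1M_\tau(t)\,\tau^{-1-\varepsilon}\dd\tau\lesssim Q_N\qquad\text{for all }t\in I\,.
\end{equation}

\textit{Step 3. Interpolation.} Let $a\coloneqq\varepsilon/\big(1+\varepsilon+\frac\delta2\big)$ and $\rho\coloneqq\frac{a\delta}2$, so that $\rho=-a+(1-a)\varepsilon$. From~\eqref{eq:weak} and~\eqref{eq:uniform},
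\[
\|f_N(t_2)-f_N(t_1)\|_{\cH^\rho}\lesssim\big(\ell(t_1)^\delta Q_N\big)^aQ_N^{\frac{1-a}2}\lesssim Q_N\,\ell(t_1)^{2\rho}\,.\qedhere
\]
\end{proof}

The moments of $Q$ grow too fast for the tail bound in Theorem~\ref{thm:main}. Conservation of mass allows us to replace $Q_N$ by a small power of it.

\begin{corollary}\label{cor:mass}
Let $\theta\in(0,1)$ and $\eta\coloneqq\theta\rho$. For $0\le t_1\le t_2<\frac\pi4$,
\begin{equation}\label{eq:final}
\|f_N(t_2)-f_N(t_1)\|_{\cH^\eta}\lesssim\big(1+\|u_0\|_{\cH^{-\eta}}\big)\,Q_N^{2\theta}\,\ell(t_1)^{2\eta}\,.
\end{equation}
\end{corollary}

\begin{proof}
Let $D=1+\|u_0\|_{\cH^{-\eta}}$. Conservation of mass reads $\|\Pi_Nu_0+f_N(t)\|_{L^2}=\|\Pi_Nu_0\|_{L^2}$. Proposition~\ref{prop:cauchy} with $t_1=0$ gives $\|f_N(t)\|_{\cH^\rho}\lesssim Q_N$. Hence
\[
\|f_N(t)\|_{L^2}^2=-2\operatorname{Re}\langle f_N(t),\Pi_Nu_0\rangle\le2D\|f_N(t)\|_{\cH^\eta}\lesssim D\,\|f_N(t)\|_{L^2}^{1-\theta}Q_N^\theta\,.
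\]
As $DQ_N^\theta\gtrsim1$, it follows that $\|f_N(t)\|_{L^2}\lesssim DQ_N^\theta$. Interpolating this with Proposition~\ref{prop:cauchy} bounds the left-hand side of~\eqref{eq:final} by a multiple of $(DQ_N^\theta)^{1-\theta}\big(Q_N\ell(t_1)^{2\rho}\big)^\theta$, which is $\lesssim DQ_N^{2\theta}\ell(t_1)^{2\eta}$.
\end{proof}

\subsection{Passage to the limit}\label{sec:limit}

\begin{proposition}\label{prop:limit}
Let $u_0\in X$ satisfy $Q(u_0)<\infty$, and let $z(t)=e^{-itH}u_0$. There is $f\in\mathcal C(I,\cH^\sigma)$ such that $v(t)\coloneqq z(t)+e^{-itH}f(t)$ satisfies
\begin{gather}
\int_I\ell^{-\alpha}\big(\|v\|_{L^{p+1}}^{p+1}+\|z\|_{L^{p+1}}^{p+1}\big)\dd t\le Q\,,\label{eq:potential}\\
f(t)=-i\int_0^t\ell(t')^{-\alpha}e^{it'H}F(v(t'))\dd t'\,.\label{eq:f}
\end{gather}
Moreover~\eqref{eq:final} holds with $f$ and $Q$ in place of $f_N$ and $Q_N$.
\end{proposition}

\begin{proof}
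Choose a subsequence, which may depend on $u_0$, along which $Q_N\to Q$. By~\eqref{eq:late}, $v_N$ is bounded in $L^{p+1}(I\times\R^d)$.

Let $T<\frac\pi4$. On $[0,T]$, the functions $f_N$ are bounded in $\cH^\sigma$ by~\eqref{eq:strong}. They are equicontinuous in $\cH^{-1}$, by the first inequality in~\eqref{eq:weak} and Hölder's inequality in time. By interpolation they are equicontinuous in $L^2$. The embedding $\cH^\sigma\subset L^2$ is compact, so Ascoli's theorem and a diagonal argument give a further subsequence such that $f_N\to f$ in $L^2$, locally uniformly on $I$.

By~\eqref{eq:smooth}, $|x|^{\sigma-1}(z_N-z)\to0$ in $L^2(I\times\R^d)$. After one more extraction, $z_N\to z$ and $v_N\to v$ almost everywhere. Fatou's lemma then gives~\eqref{eq:potential}, and it shows that the left-hand side of~\eqref{eq:early}, with $v$ in place of $v_N$, is finite for every $t\in I$.

The sequence $F(v_N)$ is bounded in $L^{(p+1)/p}(I\times\R^d)$ and converges almost everywhere to $F(v)$, so it converges weakly to $F(v)$. We test~\eqref{eq:fN} against a fixed $e_n$ and let $N\to\infty$. The two sides of~\eqref{eq:f} are radial and have the same coefficients, so they are equal.

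Now~\eqref{eq:f} and~\eqref{eq:smoothdual}, applied on short intervals $J$, show that $f\in\mathcal C(I,\cH^\sigma)$. Finally,~\eqref{eq:final} passes to the limit because the $\cH^\eta$ norm is lower semicontinuous on $L^2$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(\textit{i}) Let $\sigma\in(0,\sigma(p,d))$. By Corollary~\ref{cor:Q}, Proposition~\ref{prop:limit} applies to almost every $u_0$. For $s=\frac12\tan(2t)\ge0$ we put $u(s)\coloneqq\Lambda_tv(t)$, where $\Lambda_t$ is the lens transform of Appendix~\ref{app:lens}. By~\eqref{eq:lens1},
\begin{equation}\label{eq:profile}
e^{-is\Delta}u(s)=e^{itH}v(t)=u_0+f(t)\,.
\end{equation}
By~\eqref{eq:lens2}, the identity~\eqref{eq:f} becomes~\eqref{eq:duhamel}, and~\eqref{eq:potential} says that $u$ and $e^{is\Delta}u_0$ belong to $L^{p+1}(\R_+\times\R^d)$. Furthermore $u(s)-e^{is\Delta}u_0=e^{is\Delta}f(t)$ is continuous with values in $\cH^\sigma$.

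The map $u(s)\mapsto\overline{u(-s)}$ preserves the equation, and $u_0\mapsto\bar u_0$ preserves $\mu_0$. Applying the construction to $\bar u_0$ therefore extends $u$ to negative times. Uniqueness is Lemma~\ref{lem:unique}. In particular $u$ does not depend on $\sigma$, and we obtain (\textit{i}) by letting $\sigma$ run through a sequence which increases to $\sigma(p,d)$.

(\textit{ii}) We use the construction with $\sigma=\frac12\sigma(p,d)$. Define $\theta\in\left(0,\frac1{24}\right]$ by $\frac12+12\theta=\frac1\gamma$, and set
\[
\eta\coloneqq\theta\rho\,,\qquad A(u_0)\coloneqq\big(1+\|u_0\|_{\cH^{-\eta}}\big)\,Q(u_0)^{2\theta}\,.
\]
By~\eqref{eq:final} for $f$, the function $f(t)$ has a limit $u_+$ in $\cH^\eta$ as $t\to\frac\pi4$. Since $\ell(t)=(1+4s^2)^{-1/2}\le\langle s\rangle^{-1}$, we deduce from~\eqref{eq:profile} that
\[
\|e^{-is\Delta}u(s)-(u_0+u_+)\|_{\cH^\eta}=\|f(t)-u_+\|_{\cH^\eta}\lesssim A(u_0)\langle s\rangle^{-2\eta}\qquad(s\ge0)\,.
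\]
Then~\eqref{eq:free} gives
\[
\|u(s)-e^{is\Delta}(u_0+u_+)\|_{\cH^\eta}\lesssim A(u_0)\langle s\rangle^{-\eta}\qquad(s\ge0)\,.
\]
The same bounds hold for $s\le0$ with some $u_-\in\cH^\eta$ and with $A(\bar u_0)$ in place of $A(u_0)$. This proves~\eqref{eq:scat1} and~\eqref{eq:scat2} with both exponents equal to $\eta$, and with $C(u_0)\coloneqq c\big(A(u_0)+A(\bar u_0)\big)$ for any fixed $c>0$.

It remains to estimate $C(u_0)$. By Lemma~\ref{lem:gauss}, Corollary~\ref{cor:Q} and Hölder's inequality,
\[
\|A\|_{L^k(\mu_0)}\lesssim k^{\frac12+12\theta}=k^{1/\gamma}\qquad\text{for all }k\ge1\,.
\]
Choose $c$ so small that $\|C\|_{L^k(\mu_0)}\le e^{-1}k^{1/\gamma}$ for all $k\ge1$. For $\lambda\ge1$, Markov's inequality with $k=\lambda^\gamma$ gives $\mu_0\big(C(u_0)>\lambda\big)\le e^{-\lambda^\gamma}$.
\end{proof}

\appendix

\section{A weighted estimate for Laguerre functions}\label{app:laguerre}

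\begin{proof}[Proof of Lemma~\ref{lem:eigen}~(\textit{ii})]
Let $\nu=\frac d2-1\ge0$ and $b=1-\sigma\in\left(\frac12,1\right)$. The function $e_n$ is a multiple of $L_n^{(\nu)}(|x|^2)e^{-|x|^2/2}$. For $a>-1$, the Laguerre polynomials satisfy~\cite[Section~5.1]{Sze}
\begin{gather*}
\int_0^\infty L_n^{(a)}(r)L_j^{(a)}(r)\,r^ae^{-r}\dd r=\delta_{nj}\frac{\Gamma(n+a+1)}{n!}\,,\\
\sum_{n\ge0}L_n^{(a)}(r)\zeta^n=(1-\zeta)^{-a-1}\exp\Big(-\frac{r\zeta}{1-\zeta}\Big)\,.
\end{gather*}
Comparing the second identity for $a=\nu$ and for $a=\nu-b>-1$, we find
\[
L_n^{(\nu)}=\sum_{j=0}^n\frac{\Gamma(n-j+b)}{\Gamma(b)\,(n-j)!}\,L_j^{(\nu-b)}\,.
\]
Recall that $\Gamma(n+a+1)/n!$ is comparable to $(n+1)^a$. The orthogonality relations then give
\[
\big\||x|^{-b}e_n\big\|_{L^2}^2=\frac{\int_0^\infty L_n^{(\nu)}(r)^2\,r^{\nu-b}e^{-r}\dd r}{\int_0^\infty L_n^{(\nu)}(r)^2\,r^\nu e^{-r}\dd r}\lesssim(n+1)^{-\nu}\sum_{j=0}^n(n-j+1)^{2b-2}(j+1)^{\nu-b}\,.
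\]
Both exponents in the sum exceed $-1$. Splitting it at $j=\frac n2$ shows that it is $\lesssim(n+1)^{\nu+b-1}$. Hence $\||x|^{-b}e_n\|_{L^2}^2\lesssim(n+1)^{-\sigma}\lesssim\lambda_n^{-2\sigma}$.
\end{proof}

\section{The lens transform}\label{app:lens}

We recall this classical change of variables (see for instance~\cite{Car}) in the form used above. For $t\in I$ let $s=\frac12\tan(2t)$, so that $\ell=\ell(t)=(1+4s^2)^{-1/2}$ and $\mathrm ds=\ell^{-2}\,\mathrm dt$. Set
\[
(\Lambda_t\phi)(y)\coloneqq\ell^{d/2}\,e^{is\ell^2|y|^2}\phi(\ell y)\,.
\]
Using $\ell'=-4s\ell$ and $s\ell^2=\frac14\sin(4t)$, one checks by differentiation that, for smooth $v$,
\[
(i\partial_s+\Delta)\big(\Lambda_tv(t)\big)=\ell^2\Lambda_t\big((i\partial_t-H)v(t)\big)\,.
\]
As $\Lambda_0$ is the identity, it follows that
\begin{equation}\label{eq:lens1}
e^{is\Delta}=\Lambda_te^{-itH}
\end{equation}
on Schwartz functions, and hence on tempered distributions. Since $\frac d2(p-1)=2-\alpha$, we also have $F(\Lambda_t\phi)=\ell^{2-\alpha}\Lambda_tF(\phi)$ and $\|\Lambda_t\phi\|_{L^{p+1}}^{p+1}=\ell^{2-\alpha}\|\phi\|_{L^{p+1}}^{p+1}$ for $\phi\in L^{p+1}$. Therefore, if $u(s)=\Lambda_tv(t)$,
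\begin{equation}\label{eq:lens2}
e^{-is\Delta}F(u(s))\dd s=\ell^{-\alpha}e^{itH}F(v(t))\dd t\,,\qquad\|u(s)\|_{L^{p+1}}^{p+1}\dd s=\ell^{-\alpha}\|v(t)\|_{L^{p+1}}^{p+1}\dd t\,.
\end{equation}

\begin{thebibliography}{DRTW23}

\bibitem[Bar84]{Barab}
J.~E. Barab. Nonexistence of asymptotically free solutions for a nonlinear Schrödinger equation. \emph{J. Math. Phys.}, 25:3270--3273, 1984.

\bibitem[BB14]{BB}
J.~Bourgain and A.~Bulut. Almost sure global well posedness for the radial nonlinear Schrödinger equation on the unit ball I: the 2D case. \emph{Ann. Inst. H. Poincaré Anal. Non Linéaire}, 31, 2014. arXiv:1309.4072.

\bibitem[Bou94]{Bou}
J.~Bourgain. Periodic nonlinear Schrödinger equation and invariant measures. \emph{Comm. Math. Phys.}, 166:1--26, 1994.

\bibitem[BR11]{BR}
B.~Bongioanni and K.~M. Rogers. Regularity of the Schrödinger equation for the harmonic oscillator. \emph{Ark. Mat.}, 49, 2011.

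\bibitem[BT20]{BT}
N.~Burq and L.~Thomann. Almost sure scattering for the one dimensional nonlinear Schrödinger equation. arXiv:2012.13571, 2020.

\bibitem[BTT13]{BTT13}
N.~Burq, L.~Thomann and N.~Tzvetkov. Long time dynamics for the one dimensional non linear Schrödinger equation. \emph{Ann. Inst. Fourier}, 63:2137--2198, 2013.

\bibitem[BTT18]{BTT18}
N.~Burq, L.~Thomann and N.~Tzvetkov. Remarks on the Gibbs measures for nonlinear dispersive equations. \emph{Ann. Fac. Sci. Toulouse Math.}, 27, 2018. arXiv:1412.7499.

\bibitem[Car02]{Car}
R.~Carles. Critical nonlinear Schrödinger equations with and without harmonic potential. \emph{Math. Models Methods Appl. Sci.}, 12:1513--1523, 2002.

\bibitem[Caz03]{Caz}
T.~Cazenave. \emph{Semilinear Schrödinger Equations}. Courant Lecture Notes in Mathematics 10. American Mathematical Society, 2003.

\bibitem[Che11]{Chen}
X.~Chen. Classical proofs of Kato type smoothing estimates for the Schrödinger equation with quadratic potential in $\R^{n+1}$ with application. \emph{Differential Integral Equations}, 24, 2011. arXiv:1003.4330.

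\bibitem[Den12]{Deng}
Y.~Deng. Two dimensional nonlinear Schrödinger equation with random radial data. \emph{Anal. PDE}, 5:913--960, 2012.

\bibitem[Dod12]{Dod3}
B.~Dodson. Global well-posedness and scattering for the defocusing, $L^2$-critical nonlinear Schrödinger equation when $d\ge3$. \emph{J. Amer. Math. Soc.}, 25:429--463, 2012.

\bibitem[Dod16]{Dod2}
B.~Dodson. Global well-posedness and scattering for the defocusing, $L^2$-critical, nonlinear Schrödinger equation when $d=2$. \emph{Duke Math. J.}, 165:3435--3516, 2016.

\bibitem[DRTW23]{DRTW}
V.~D. Dinh, N.~Rougerie, L.~Tolomeo and Y.~Wang. Statistical mechanics of the radial focusing nonlinear Schrödinger equation in general traps. arXiv:2312.06232, 2023.

\bibitem[Jar97]{Jar}
C.~Jarzynski. Nonequilibrium equality for free energy differences. \emph{Phys. Rev. Lett.}, 78:2690--2693, 1997.

\bibitem[KY89]{KY}
T.~Kato and K.~Yajima. Some examples of smooth operators and the associated smoothing effect. \emph{Rev. Math. Phys.}, 1:481--496, 1989.

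\bibitem[Lat20]{Lat}
M.~Latocca. Almost sure scattering at mass regularity for radial Schrödinger equations. arXiv:2011.06309, 2020.

\bibitem[Str77]{Str}
W.~A. Strauss. Existence of solitary waves in higher dimensions. \emph{Comm. Math. Phys.}, 55:149--162, 1977.

\bibitem[Suz26]{Suz}
S.~Suzuki. Optimal constants of smoothing estimates for quantum harmonic oscillators. arXiv:2606.03076, 2026.

\bibitem[SW23]{SW}
J.~Shen and Y.~Wu. Scattering for defocusing mass sub-critical NLS. arXiv:2310.14688, 2023.

\bibitem[Sze39]{Sze}
G.~Szeg\H{o}. \emph{Orthogonal Polynomials}. American Mathematical Society, 1939.

\bibitem[Tho09]{Tho}
L.~Thomann. A remark on the Schrödinger smoothing effect. arXiv:0910.1074, 2009.

\bibitem[TY84]{TY}
Y.~Tsutsumi and K.~Yajima. The asymptotic behavior of nonlinear Schrödinger equations. \emph{Bull. Amer. Math. Soc.}, 11:186--188, 1984.

\end{thebibliography}

\end{document}
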